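\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\allowdisplaybreaks
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\hol}{\mathrm{hol}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\ov}{\overline}
\newcommand{\sums}{\sideset{}{^*}\sum}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\begin{document}

\title[A Short Proof of Strong Hybrid Subconvexity]{A Short Proof of Strong Hybrid Subconvexity for Twisted Selfdual $\GL_3$ $L$-Functions}
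\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the hybrid subconvex bounds of Ganguly, Humphries, Lin, and Nunes for character twists of a selfdual $\GL_3$ cusp form and for the associated $\GL_3\times\GL_2$ central values. The proof also removes their coprimality hypothesis.

We enlarge the level of the spectral family while keeping its nebentypus fixed, and we estimate the weight in the dual moment by its fourth moment. The classical mean value theorems then suffice: neither an exact spectral reciprocity formula nor a moment along cosets is needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Hybrid Subconvex Bounds}

Throughout, $F$ is a fixed selfdual Hecke--Maa\ss{} cusp form for $\SL_3(\Z)$, $\chi$ is a primitive Dirichlet character of conductor $q\geq1$, and $q_1$ is any divisor of $q$. We put $Q\coloneqq q^2/q_1$. Our aim is a short proof of the following result.

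\begin{theorem}\label{thm:main}
For $T\geq1$, let
\[\BB(T)\coloneqq(qT)^{\frac65}\left(1+\frac{q^{4/5}}{q_1T^{1/5}}+\frac{q_1^{1/4}}{(qT)^{1/5}}\right).\]
\begin{enumerate}
\item For every $t\in\R$,
\[L(\tfrac12+it,F\otimes\chi)\ll_{F,\e}\BB(|t|+1)^{\frac12+\e}.\]
\item If $f$ is a Hecke--Maa\ss{} newform of weight $0$, principal nebentypus, and spectral parameter $t_f$, and the level of $f\otimes\ov\chi$ divides $Q$, then
\[L(\tfrac12,F\otimes f)\ll_{F,\e}\BB(|t_f|+1)^{1+\e}.\]
\item If $f$ is a holomorphic newform of even weight $k_f$ and principal nebentypus, and the level of $f\otimes\ov\chi$ divides $Q$, then
\[L(\tfrac12,F\otimes f)\ll_{F,\e}\BB(k_f)^{1+\e}.\]
\end{enumerate}
\end{theorem}

This is \cite[Theorem 1.1]{GHLN}, where it is further assumed that $(q_1,q/q_1)=1$ and that the level of $f\otimes\ov\chi$ divides $q$. Dropping coprimality matters for prime powers. If $q=p^\beta$, the choice $q_1=p^{\lceil4\beta/5\rceil}$ gives
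\[L(\tfrac12+it,F\otimes\chi)\ll_{F,\e}p^{\frac1{10}}(q(|t|+1))^{\frac35+\e},\]
whereas the exponent of $q$ available from \cite{GHLN} is $5/8$.

As in that paper, the theorem comes from a first moment of nonnegative central values. Write $T_f\coloneqq2|t_f|+1$ for a form of weight $0$ and $T_f\coloneqq k_f$ for a holomorphic form.

\begin{theorem}\label{thm:moment}
Let $1\leq U\leq T$, and let $f$ run over the cuspidal newforms, holomorphic or of weight $0$, of level dividing $Q$ and nebentypus $\ov\chi^2$. Then
\begin{multline*}
\sum_{T\leq T_f\leq T+U}L(\tfrac12,F\otimes f\otimes\chi)+\int\limits_{T\leq2|t|+1\leq T+U}\left|\frac{L(\frac12+it,F\otimes\chi)}{L(1+2it,\chi^2)}\right|^2dt\\
\ll_{F,\e}(qT)^\e\left(QTU+qT\Big(\frac{q_1T}{U}\Big)^{\frac14}\right).
\end{multline*}
\end{theorem}

\subsection{The Method}

\subsubsection{A Sketch of the Proof}

The Kuznetsov, Petersson, and Vorono\u{\i} formul\ae{} turn the off-diagonal part of the moment into expressions of the shape
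\[\frac{QU}{q}\sum_{\psi\bmod q_1}\int_{|t|\leq T/U}G(\psi)\,\big|L(\tfrac12+it,F\otimes\psi)L(\tfrac12-it,\ov\psi)\big|\,dt.\]
The weight $G(\psi)$ is a normalised double character sum. It is unbounded in general, but we prove that $\sum_\psi G(\psi)^4\ll q_1q^\e$. H\"older's inequality with exponents $(4,2,4)$ then gives Theorem \ref{thm:moment}.

\subsubsection{A Comparison to the Original Proof}

Four changes shorten the argument of \cite{GHLN}.
\begin{enumerate}
\item We twist by all of $\chi$, not only by its component at $q_1$. Raising the level from $q$ to $Q$ then just deletes some Kloosterman moduli. One local computation (Lemma \ref{lem:local}) serves for every prime dividing $q$, and coprimality plays no role.
\item The fourth moment of the character sum (Lemma \ref{lem:fourth}) needs only nondegenerate stationary phase in one variable. It replaces the classification of exceptional characters in \cite{PY23}, the second moment along cosets, and the estimates of Heath-Brown behind the latter.
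\item We truncate the Dirichlet series far beyond the conductor and cut the Bessel transform into compactly supported pieces. No delicate analytic continuation is required, and no main term has to be evaluated.
\item Our Bessel transform is a superposition of dilates of $e(\pm2x)$. Its dual is bounded by first and second derivative tests, uniformly in $1\leq U\leq T$, without hypergeometric functions.
\end{enumerate}
No result of \cite{GHLN} is used. We do not reprove their exact reciprocity formula, nor their moment bound for a general auxiliary level; Theorem \ref{thm:main} needs neither.

\subsection{Previous Results}

The first moment method originates with Conrey and Iwaniec \cite{CI00}. It was carried over to selfdual forms on $\GL_3$ by Li \cite{Li11} and Blomer \cite{Blo12}, and sharpened by Nunes \cite{Nun17}. The family of nebentypus $\ov\chi^2$ is due to Petrow and Young \cite{PY20,PY23}. Up to a change of variables, so are the sums \eqref{eq:C}, and Lemma \ref{lem:local} parallels \cite[Section 6]{PY20}. Lin, Nunes, and Qi \cite{LNQ23} reached the exponent $3/5$ by lengthening the spectral window, and the idea of enlarging the level is from \cite{GHLN}. Exact identities between the two moments appear in \cite{HK25,Kwa24,GHLN}. For prime power conductor and without selfduality, Wang and Zhu \cite{WZ21} obtain the bound $p^{3/4}(q(|t|+1))^{27/40+\e}$.

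Several devices below are borrowed. The grouping of variables in Lemma \ref{lem:dual} follows Blomer and Khan \cite{BK19} and \cite{GHLN}. Combining Maa\ss{} and holomorphic test functions to reach small weights also follows \cite{BK19}. Integral representations like \eqref{eq:A} are used in \cite{CI00,Li11,You17}. Wu \cite{Wu25} decomposes nonarchimedean test functions into dilates in a similar way; see also \cite{HPY25} for other local families.

\subsection{Notation and Standard Facts}\label{sect:facts}

Implied constants may depend on $F$, on $\e$, and on orders $n,N$ of differentiation and decay. We write $e(x)=e^{2\pi ix}$ and $\widetilde w(s)=\int_0^\infty w(x)x^{s-1}\,dx$. A star restricts a sum to invertible residues or to primitive characters. The symbol $L^q$ indicates that the Euler factors at primes dividing $q$ are omitted. We write $\|W\|$ for a $C^k$-norm whose order depends only on $\e,n,N$.

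The form $F$ is the adjoint lift of a Maa\ss{} form of level one \cite{Ram14}. It is therefore tempered at infinity, and its Satake parameters are at most $p^{7/32}$ in modulus \cite[Appendix 2]{Kim03}. Its coefficients $A(\ell,n)=A(n,\ell)$ are real, and $\sum_{\ell^2n\leq X}A(\ell,n)^2\ll X$.

Let $\pi$ be a cuspidal representation of $\mathrm{PGL}_2$. Then $L(\frac12,F\otimes\pi)\geq0$ by Lapid's theorem \cite{Lap03}. The inverse roots of each Euler factor are stable under conjugation and at most $p^{21/64}$ in modulus, so that each Euler factor is positive and $\asymp1$ at $s=\frac12$. Hence
\begin{equation}\label{eq:positive}
0\leq L(\tfrac12,F\otimes\pi)\ll q^\e L^q(\tfrac12,F\otimes\pi).
\end{equation}
Likewise, removing the Euler factors at $q$ changes $|L(\frac12+it,F\otimes\psi)|$ and $|L(\frac12+it,\psi)|$ by a factor of at most $O(q^\e)$ in either direction.

\section{Summation Formul\ae{}}

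\subsection{Kuznetsov and Petersson Formul\ae{}}

Let $\FF$ consist of the cusp forms in Theorem \ref{thm:moment} together with the unitary Eisenstein newforms of level dividing $Q$ and nebentypus $\ov\chi^2$. For Eisenstein $f$, there is a Dirichlet character $\xi$ such that
\begin{equation}\label{eq:eis}
\lambda_f(n)\chi(n)=\sum_{ab=n}\xi(a)\ov\xi(b)(b/a)^{it_f}\quad\text{for }(n,q)=1.
\end{equation}
Let $h$ be even, holomorphic, and rapidly decreasing in $|\Im t|\leq\frac34$, and let $h^\hol$ be a rapidly decreasing function of the even integer $k\geq2$. We write $h(f)$ for $h(t_f)$ or $h^\hol(k_f)$, according to the type of $f$. Put
\begin{align*}
D&\coloneqq\frac1{2\pi}\int_\R h(t)\,t\tanh\pi t\,dt+\frac1{2\pi}\sum_k(k-1)h^\hol(k),\\
H(x)&\coloneqq i\int_\R J_{2it}(4\pi x)\frac{h(t)\,t}{\cosh\pi t}\,dt+\sum_ki^k(k-1)h^\hol(k)J_{k-1}(4\pi x),\\
K(n;c)&\coloneqq\sums_{y\bmod c}\chi(n\ov y^2)\,e\Big(\frac{n\ov y+y}{c}\Big)\qquad(q\mid c).
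\end{align*}

\begin{lemma}[{See \cite[Section 2]{PY20} and \cite[Chapters 14 and 16]{IK04}}]\label{lem:kuznetsov}
There is a nonnegative measure $\mu$ on $\FF$, independent of the test functions, such that for $(n,q)=1$,
\[\int_\FF h(f)\lambda_f(n)\chi(n)\,d\mu(f)=\delta_{n,1}D+\sum_{Q\mid c}\frac{K(n;c)}{c}H\Big(\frac{\sqrt n}{c}\Big).\]
The set $\{T_f\leq R\}$ has measure $\ll(qR)^{O(1)}$. Each cusp form has mass $\gg Q^{-1}(qT_f)^{-\e}$. The Eisenstein series with $\xi=\chi$ occur with density $\gg Q^{-1}(qT_f)^{-\e}|L(1+2it_f,\chi^2)|^{-2}\,dt_f$.
\end{lemma}

\subsection{The $\GL_3$ Vorono\u{\i} Summation Formula}

The Bessel kernels $\JJ^\pm$ of $F$ are smooth functions on $(0,\infty)$ satisfying
\begin{equation}\label{eq:kernel}
(x\partial_x)^n\JJ^\pm(x)\ll x^{-\e}\quad(x\ll1),\qquad\JJ^\pm(x)=\frac{e(\pm3x^{1/3})}{x^{1/3}}\,j^\pm(x)\quad(x\gg1),
\end{equation}
where $(x\partial_x)^nj^\pm(x)\ll1$. The first bound comes from their Mellin--Barnes integral and temperedness. The second is their asymptotic expansion, which may be differentiated termwise; see \cite[Theorem 14.1]{Qi20} and compare \cite[Lemma 6]{Blo12}. For $w\in C_c^\infty(0,\infty)$, put
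\[\TT^\pm w(y)\coloneqq2\sqrt y\int_0^\infty w(x)\JJ^\pm(x^2y)\,dx,\qquad\Phi_w^\pm(y)\coloneqq e(\mp y)\,\TT^\pm w(y).\]
A change of variables gives
\begin{equation}\label{eq:dilate}
\TT^\pm[w(\lambda\,\cdot)](y)=\TT^\pm w(y/\lambda^2)\qquad(\lambda>0).
\end{equation}

\begin{lemma}[Miller--Schmid {\cite{MS06}}]\label{lem:voronoi}
For $c,\ell\geq1$, $(a,c)=1$, and $M>0$,
\begin{multline*}
\sum_{n\geq1}\frac{A(\ell,n)}{\sqrt n}\,e\Big(\frac{n\ov a}{c}\Big)w\Big(\frac{\sqrt n}{M}\Big)\\
=\frac1{\sqrt{c\ell}}\sum_\pm\sum_{n_1\mid c\ell}\sum_{m\geq1}\frac{A(m,n_1)}{\sqrt m}\,S\Big(a\ell,\pm m;\frac{c\ell}{n_1}\Big)\,\TT^\pm w\Big(\frac{M^2mn_1^2}{c^3\ell}\Big).
\end{multline*}
\end{lemma}

\subsection{An Application of the Vorono\u{\i} Formula}

Let $q\mid c\mid q^\infty$. Finite Fourier inversion gives
\[K(n;c)=\sum_{b\mid c}\ \sums_{a\bmod b}\widehat K(a,b)\,e\Big(\frac{n\ov a}{b}\Big),\qquad\widehat K(a,b)\coloneqq\frac1c\sum_{x,y\bmod c}\chi(x)\ov\chi(y)\,e\Big(\frac{x+y}{c}-\frac{xy\ov a}{b}\Big).\]
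For $\nu\mid b\mid c$, define
\begin{equation}\label{eq:Lambda}
\rho\coloneqq\frac{c^2\nu^2}{b^3},\qquad\Lambda(m)=\Lambda_{c,b,\nu}(m)\coloneqq\frac{q\,e(\rho m)}{c\sqrt b}\sums_{a\bmod b}\widehat K(a,b)\,S\Big(a,m;\frac b\nu\Big).
\end{equation}
Since $b\rho\in\Z$, the function $\Lambda$ has period $b$.

\begin{lemma}\label{lem:dual}
For $(\ell',q)=1$ and $w\in C_c^\infty(0,\infty)$,
\[\sum_{c'\ell=\ell'}\sum_{n\geq1}\frac{A(\ell,n)}{\ell\sqrt n}\frac{K(n;cc')}{cc'}\,w\Big(\frac{\sqrt n}{cc'}\Big)=\frac1q\sum_{\nu\mid b\mid c}\sum_\pm\sum_{m\geq1}\frac{A(m,\nu)}{\sqrt{m\ell'}}\,\Lambda(\pm m\ov{\ell'})\,\Phi_w^\pm\Big(\frac{\rho m}{\ell'}\Big).\]
\end{lemma}

\begin{proof}
By the Chinese remainder theorem,
\[K(n;cc')=K(n\ov{c'}^2;c)\,S(1,n\ov c^2;c')=\sum_{b\mid c}\ \sums_{a\bmod b}\widehat K(a,b)\sums_{a'\bmod c'}e\Big(\frac{a'}{c'}\Big)e\Big(\frac{n\ov\alpha}{bc'}\Big),\]
where $\alpha\equiv ac'\bmod b$ and $\alpha\equiv a'c^2\ov b\bmod c'$. Apply Lemma \ref{lem:voronoi} with modulus $bc'$ and $M=cc'$. Write $n_1=\nu n'$ with $\nu\mid b$ and $n'\mid\ell'$. With $R\coloneqq b\rho$, the Kloosterman sum that arises is
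\[S\Big(\alpha\ell,\pm m;\frac{b\ell'}{\nu n'}\Big)=S\Big(an',\pm m\,\ov{\ell'/n'};\frac b\nu\Big)\sums_{z\bmod\ell'/n'}e\Big(\frac{a'zn'}{c'}\pm\frac{mR\,\ov{bz}}{\ell'/n'}\Big).\]
The scalar factor $(c\ell')^{-1}(b\ell')^{-1/2}$ and the argument $\rho mn'^2/\ell'$ of $\TT^\pm w$ do not depend on $c'$. Thus $c'$ and $a'$ occur only in
\[\sum_{c'\mid\ell'}\ \sums_{a'\bmod c'}e\Big(\frac{a'(1+zn')}{c'}\Big),\]
which is $\ell'$ if $zn'\equiv-1\bmod\ell'$ and is $0$ otherwise. This forces $n'=1$ and $z\equiv-1$. The lemma now follows from the identity $e(\mp mR\ov b/\ell')=e(\pm mR\ov{\ell'}/b)\,e(\mp\rho m/\ell')$.
\end{proof}

Let $q_p,c_p,b_p,\nu_p,\rho_p$ denote $p$-parts, and let $\Lambda_p$ be the function \eqref{eq:Lambda} formed from these and the $p$-component of $\chi$. Factor the sums by the Chinese remainder theorem, multiply $x,y$ by $c/c_p$, and multiply $a$ by $(c/c_p)^2\,\ov{b/b_p}$. This gives
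\begin{equation}\label{eq:mult}
\Lambda(m)=\prod_{p\mid q}\Lambda_p(m\rho/\rho_p),
\end{equation}
where $\rho/\rho_p$ is read as a unit modulo $b_p$.

\section{Character Sums I}

In this section and the next, $q=p^\beta$ with $\beta\geq1$. For a primitive character $\psi$ of conductor $r$ with $1<r\mid q$, put $\delta\coloneqq q/r$ and
\begin{equation}\label{eq:C}
\CC(\psi)\coloneqq\sum_{x,y\bmod r}\chi(1+\delta x)\,\ov\chi(1+\delta y)\,\psi(xy)\,\ov\psi(\delta^2xy-1).
\end{equation}
Let $\widehat\Lambda(\psi)$ be the mean of $\Lambda(m)\ov\psi(m)$ over $m\in\Z_p^\times$.

\begin{lemma}\label{lem:local}
The function $\Lambda$ vanishes identically unless $c=q$ or $b=c$. Moreover:
\begin{enumerate}
\item If $b=1$ or $p\mid\nu m$, then $\Lambda(m)$ equals a number $\Lambda_0$ independent of $m$. We have $|\Lambda_0|\leq b^{-1/2}$, and $\Lambda_0=0$ unless $c=q$ and $b\leq p$.
\item Let $\nu=1<b$. Then $\widehat\Lambda(1)\ll1$. For nontrivial $\psi$, we have $\widehat\Lambda(\psi)=0$ unless $\psi$ has conductor $r=q^2b/c^2$, in which case $\varphi(r)|\widehat\Lambda(\psi)|$ is at most $|\CC(\psi)|+|\CC(\ov\psi)|$.
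\end{enumerate}
\end{lemma}

\begin{proof}
If $c>q$ and $b<c$, the sum over $x$ in $\widehat K(a,b)$ is $\sum_x\chi(x)e(xz/c)$ with $p\nmid z$, which vanishes. We shall also use that $S(a,m;b)=0$ when $p^2\mid b$ and $p$ divides exactly one of $a,m$.

(1) Suppose that $p^2\mid b$. If $p\mid\nu$, then $S(a,m;b/\nu)$ has period $b/p$ in $a$, while $e(-xy\ov a/b)$ sums to zero over each invertible class modulo $b/p$. If $\nu=1$ and $p\mid m$, then $S(a,m;b)=0$. So $\Lambda(m)=0$. If $b\leq p$, we may assume that $c=q$. Then $\rho m\in\Z$, the Kloosterman sum and the sum over $a$ are each $\pm1$, and the sum over $x,y$ is $\chi(-1)q$. Thus $\Lambda(m)=\pm b^{-1/2}$, with a sign independent of $m$.

(2) Let $p\nmid m$ and put $d\coloneqq c/b$. Open the Kloosterman sum, let $a$ run modulo $c$, and replace $(x,y)$ by $(ax,ay)$:
\[\Lambda(m)=\frac{q\sqrt b}{c^3}\sums_{a\bmod c}\ \sum_{x,y\bmod c}\ \sums_{z\bmod b}\chi(x)\ov\chi(y)\,e\Big(\frac{a(x+y+d(z-xy))}{c}+\frac{m(\ov z+d^2)}{b}\Big).\]
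We may include the terms with $p\mid a$, since for these the sum over $x$ vanishes if $c=q$, and the sum over $z$ vanishes if $b=c>q$. Summing over $a$ gives
\begin{equation}\label{eq:congruence}
\Lambda(m)=\frac{q\sqrt b}{c^2}\sums_{z\bmod b}\ \sum_{\substack{x,y\bmod c\\x+y+d(z-xy)\equiv0\bmod c}}\chi(x)\ov\chi(y)\,e\Big(\frac{m(\ov z+d^2)}{b}\Big).
\end{equation}
Recall that if $\psi$ has conductor $r$ with $1<r\mid b$, then the mean of $\ov\psi(m)e(mn/b)$ over units $m$ is
\begin{equation}\label{eq:gauss}
\psi\Big(\frac{nr}{b}\Big)\frac{\tau(\ov\psi)}{\varphi(r)}\quad\text{if }(n,b)=\frac br,\qquad\text{and $0$ otherwise,}
\end{equation}
where $\tau$ denotes the Gauss sum.

\emph{The case $b<c=q$.} Put $x=-u$ and $z=-uv$ in \eqref{eq:congruence}. The congruence gives $y\equiv u(1+dv)\ov{(1+du)}$, so that
\[\Lambda(m)=\frac{\chi(-1)}{\sqrt b}\sums_{u,v\bmod b}\chi(1+du)\ov\chi(1+dv)\,e\Big(\frac{m(d^2uv-1)\ov{uv}}{b}\Big).\]
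By \eqref{eq:gauss}, a nontrivial $\psi$ contributes only if it is primitive modulo $b$, and then $|\widehat\Lambda(\psi)|=|\CC(\ov\psi)|/\varphi(b)$. The trivial character contributes only if $b=p$. In that case the sums over $u$ and $v$ are each $-1$, and $\widehat\Lambda(1)\ll1$.

\emph{The case $b=c$.} Put $x=1+u$ and $y=1+v$, so that $z\equiv uv-1$ and
\begin{equation}\label{eq:uv}
\Lambda(m)=\frac q{c^{3/2}}\sum_{\substack{u,v\bmod c\\p\nmid uv-1}}\chi(1+u)\ov\chi(1+v)\,e\Big(\frac{m\,uv\,\ov{(uv-1)}}{c}\Big).
\end{equation}
Let $\psi$ have conductor $r>1$. By \eqref{eq:gauss}, only the terms $u=p^iu_0$, $v=p^jv_0$ with $p\nmid u_0v_0$ and $p^{i+j}=c/r$ contribute to $\widehat\Lambda(\psi)$. Up to the factor $qc^{-3/2}\tau(\ov\psi)/\varphi(r)$, they contribute
\[\chi(1+p^iu_0)\,\ov\chi(1+p^jv_0)\,\ov\psi(c/r-\ov{u_0v_0}).\]
Consider the sum over $u_0$. If $p^ir<q$, the first factor sums to zero over each class modulo $r$, on which the last factor is constant. If $p^ir>q$, the last factor sums to zero over the units in each class modulo $r/p$, on which the first factor is constant. (When $r=p$, this uses that $p\mid c/r$, which holds as $i\geq1$.) Hence $p^i=q/r$, and likewise $p^j=q/r$, so that $r=q^2/c$. Now $u_0,v_0$ run modulo $q$, and
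\[|\widehat\Lambda(\psi)|=\frac q{c^{3/2}}\cdot\frac{\sqrt r}{\varphi(r)}\cdot\frac{q^2}{r^2}\,|\CC(\psi)|=\frac{|\CC(\psi)|}{\varphi(r)}.\]

To find $\widehat\Lambda(1)$, replace $m$ by $m(uv-1)$ in the mean of \eqref{eq:uv}. We may then drop the condition $p\nmid uv-1$ with error $O(1)$, because the added terms have mean zero unless $c=p$. The sum over $u$ is a Gauss sum, which vanishes unless $v=v_0c/q$ with $p\nmid v_0$, and its mean over $m$ is then $c/\varphi(q)$. Therefore
\[\widehat\Lambda(1)=\frac q{\sqrt c}\cdot\frac1{\varphi(q)}\sums_{v_0\bmod q}\ov\chi\Big(1+\frac{v_0c}{q}\Big)+O(1).\]
The mean over $v_0$ is $1$ if $c\geq q^2$, is $-1/(p-1)$ if $c=q^2/p$, and is $0$ otherwise. Thus $\widehat\Lambda(1)\ll1$.
\end{proof}

\section{Character Sums II}

Although $|\CC(\psi)|$ can exceed $r$ by a power of $p$, it has size $r$ in the fourth mean.

\begin{lemma}\label{lem:fourth}
Let $r=p^\alpha$ with $1\leq\alpha\leq\beta$. If $p\geq5$ or $r<q$, then
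\[\sums_{\psi\bmod r}|\CC(\psi)|^4\ll\alpha r^5,\]
with an absolute implied constant.
\end{lemma}

We use the following standard form of stationary phase. Let $e_p$ be the usual additive character of $\mathbb Q_p$, and give $\Z_p$ measure $1$. Let $p\geq5$ and $n\geq2$, and let $\Psi$ be a power series on a class $I=x_1+p\Z_p$ such that $\Psi'$ has Taylor coefficients in $\Z_p$. Then
\begin{equation}\label{eq:padic}
\int_Ie_p\Big(\frac{\Psi(x)}{p^n}\Big)dx=\begin{cases}0&\text{if }p\nmid\Psi'(x_1),\\ \epsilon\,p^{-n/2}e_p(\Psi(x_0)/p^n)&\text{if }p\mid\Psi'(x_1),\ p\nmid\Psi''(x_1).\end{cases}
\end{equation}
Here $x_0$ is the unique zero of $\Psi'$ in $I$, and $\epsilon$ has modulus $1$ and depends only on $p^n$ and $\Psi''(x_1)\bmod p$. Indeed, in the first case $\Psi$ maps $I$ isometrically onto a coset of $p\Z_p$. In the second, taking a square root gives $\Psi(x)=\Psi(x_0)+\frac12\Psi''(x_0)z(x)^2$ with $z\colon I\to p\Z_p$ an isometry, and the integral is a quadratic Gauss sum.

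\begin{proof}[Proof of Lemma \ref{lem:fourth}]
\emph{The case $r=p$.} If $\delta>1$, then $\CC(\psi)$ is a product of two Gauss sums and has modulus $p$. If $\delta=1$, inverting $x$ and $y$ gives $\CC(\psi)=\psi(-1)g(\ov\chi,\ov\psi)$, where
\[g(\chi,\psi)\coloneqq\sum_{x,y\bmod p}\chi(x)\ov\chi(x+1)\ov\chi(y)\chi(y+1)\psi(xy-1).\]
For nontrivial $\chi,\psi$ modulo a prime, $g(\chi,\psi)\ll p$. This consequence of Deligne's theorem is proved in \cite[Sections 13 and 14]{CI00} for quadratic $\chi$ and in \cite[Section 9.1]{PY20} in general. From now on, $\alpha\geq2$.

\emph{The case $p\leq3$.} Let $r'\coloneqq p^{\lceil\alpha/2\rceil}$. There are units $a_\chi,a_\psi$ such that $\chi(1+\delta z)=e(a_\chi z/r)$ and $\psi(1+z)=e(a_\psi z/r)$ whenever $r'\mid z$. Multiply $x$ and $y$ by residues that are $1$ modulo $r'$, and average. Only the terms with
\[\frac{a_\chi x}{1+\delta x}\equiv-\frac{a_\psi}{1-\delta^2xy}\equiv-\frac{a_\chi y}{1+\delta y}\pmod{r/r'}\]
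survive. As $p\mid\delta$, Hensel's lemma gives a single solution modulo $r/r'$. Hence $|\CC(\psi)|\leq r'^2\leq3r$.

\emph{The case $p\geq5$.} By Postnikov's formula \cite[Lemma 2.1]{PY23}, there is a unit $a$ such that $\chi(1+z)=e_p(a\log(1+z)/q)$ for $z\in p\Z_p$. Putting $w=xy$, we have
\[\CC(\psi)=r^2\int_{\Z_p^\times}\psi(w)\ov\psi(\delta^2w-1)\int_{\Z_p^\times}\chi(1+\delta x)\,\ov\chi(1+\delta w/x)\,dx\,dw.\]
Write $X=x/(1+\delta x)$ and $Y=y/(1+\delta y)$, where $y=w/x$. On each class modulo $p$ in its support, the inner integrand is $e_p(\Psi(x)/r)$ times a constant, with $x\Psi'(x)=a(X+Y)$. Where this vanishes modulo $p$, we have $x^2\Psi''(x)\equiv2aX\not\equiv0$. The critical points $Y=-X$ are parametrised by the units $X$ for which $1\pm\delta X$ are units, and at these points
\[\frac{1+\delta x}{1+\delta y}=\frac{1+\delta X}{1-\delta X},\qquad\frac w{\delta^2w-1}=X^2,\qquad\Big|\frac{dw}{dX}\Big|_p=1.\]
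By \eqref{eq:padic},
\[\CC(\psi)=r^{3/2}\int_{\Z_p^\times}\phi(X)\psi^2(X)\,dX,\qquad\phi(X)\coloneqq\epsilon(X)\chi(1+\delta X)\ov\chi(1-\delta X),\]
where $\epsilon(X)$ has modulus $1$ and depends only on $X\bmod p$. The map $\psi\mapsto\psi^2$ is two-to-one, so Parseval's identity gives
\[\sums_{\psi\bmod r}|\CC(\psi)|^4\leq2r^6\int_{\Z_p^\times}|\gamma(\lambda)|^2\,d\lambda,\qquad\gamma(\lambda)\coloneqq\int_{\Z_p^\times}\phi(\lambda X)\ov{\phi(X)}\,dX.\]
The integrand of $\gamma(\lambda)$ is locally a constant times $e_p(\Psi_\lambda(X)/r)$, where
\[\Psi_\lambda'(X)=\frac{2a(\lambda-1)(1+\delta^2\lambda X^2)}{(1-\delta^2\lambda^2X^2)(1-\delta^2X^2)}.\]
The polynomial $1+\delta^2\lambda X^2$ has at most two roots modulo $p$, and they are simple. If $p^i\parallel\lambda-1$ with $0\leq i\leq\alpha-2$, then \eqref{eq:padic} gives $|\gamma(\lambda)|^2\leq4p^i/r$. Each such $i$ therefore contributes at most $4/r$ to $\int|\gamma|^2$.

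For the remaining $\lambda=1+zr/p$, the integrand is $e_p(zR(X)/p)$ on the support of $\phi$, where $R(X)=2aX/(1-\delta^2X^2)$. As $R$ is at most two-to-one modulo $p$, orthogonality in $z$ shows that these $\lambda$ contribute at most $(p/r)(2/p)$. In all, $\int|\gamma|^2\leq4\alpha/r$.
\end{proof}

\section{Test Functions and Transforms}

\begin{lemma}\label{lem:test}
For $1\leq U\leq T$, there is a pair $(h,h^\hol)$ with the following properties.
\begin{enumerate}
\item We have $0\leq h(f)\ll T(1+T_f/T)^{-N}$ on $\FF$, and $h(f)\gg1$ if $T\leq T_f\leq T+U$. Moreover, $D\ll TU$.
\item For $x\leq2$, we have $(x\partial_x)^nH(x)\ll Ux^4$.
\item For $x\geq\frac12$, the function $H(x)$ is a sum of $O(1)$ terms of the forms
\begin{gather}
TU\int_\R e^{\pm iTv}\phi(Uv)\,e(2\eta x\lambda(v))\,dv,\label{eq:A}\\
e(2\eta x)H_0(x).\label{eq:B}
\end{gather}
Here $\eta\in\{1,-1\}$, $\lambda$ is $\cosh$ or $\cos$, $\phi$ is supported in $[-\frac12,\frac12]$ with $\phi^{(n)}\ll1$, and $(x\partial_x)^nH_0\ll1$.
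\end{enumerate}
\end{lemma}

\begin{proof}
Fix a nonzero even smooth function $\Omega\geq0$, supported in $[-\frac14,\frac14]$, whose Fourier transform is nonnegative. Let
\[g_0(\xi)\coloneqq U\int_\R\Omega(Uv)\cos(Tv)\cos(\xi v)\,dv.\]
This is real on $\R\cup i\R$ and is $\ll(1+|\xi-T|/U)^{-N}$ for $\xi\geq0$. It is $\gg1$ if $\xi$ is real with $|\xi-T|\leq U$, and also if $\xi$ is imaginary and $T\leq2$. Put
\[g_1(\xi)\coloneqq T^{-3}\xi^2(\xi^2+4)g_0(\xi)^2,\qquad g_2(\xi)\coloneqq T^{-3}(\xi^2-1)(\xi^2-9)g_0(\xi)^2,\]
and take
\[h(t)\coloneqq\frac{g_1(2t)}{t\tanh\pi t}+e^{-t^2},\qquad h^\hol(k)\coloneqq\frac{g_2(k-1)}{k-1}+\mathbf1_{k\leq4}\,e^{(k-1)^2/4}.\]
Property (1) follows at once. Write $H=H_1+H_2+H_3$, where $H_1$ and $H_2$ come from $g_1$ and $g_2$, and $H_3$ comes from the two exponentials.

For $j=1,2$, we have $g_j(\xi)=\int\kappa_j(v)e^{i\xi v}\,dv$, where $\kappa_j$ is $T^{-3}$ times a fixed differential operator of order four applied to the convolution square of $U\Omega(Uv)\cos Tv$. Hence $\kappa_j$ is a sum of two terms $TUe^{\pm iTv}\phi(Uv)$. The classical formul\ae{} \cite[Sections 2.22 and 6.21]{Wat44}
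\begin{align*}
\frac{i(J_{2it}(x)-J_{-2it}(x))}{\sinh\pi t}&=\frac2\pi\int_\R\cos(x\cosh v)e^{2itv}\,dv,\\
\sin(x\cos v)&=-2\sum_ki^kJ_{k-1}(x)\cos((k-1)v)
\end{align*}
give
\[H_1(x)=\int\kappa_1(v)\cos(4\pi x\cosh v)\,dv,\qquad H_2(x)=-\frac12\int\kappa_2(v)\sin(4\pi x\cos v)\,dv.\]
(The truncations of the first integral are $O_x(1+|t|)$, which justifies the interchange.) So $H_1$ and $H_2$ are sums of terms \eqref{eq:A}. One integration by parts in $v$ shows that all of their derivatives are $O(U)$ for $|x|\leq2$. Both vanish to order at least four at $0$: the function $H_1$ is even and $g_1(0)=g_1(2i)=0$, while $H_2$ involves only $J_5,J_7,\ldots$. Taylor's theorem gives (2) for them.

The function $H_3$ is independent of $T$ and $U$. In its defining integral, move the contour to $\Im t=-2$. The poles at $t=-i(k-1)/2$ for $k=2,4$ contribute $-i^k(k-1)e^{(k-1)^2/4}J_{k-1}(4\pi x)$, which cancels the two holomorphic terms. On the new line $\Re(2it)=4$, so the power series of $J_{2it}$ gives (2).

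Finally, for $x\geq\frac12$ and $s\in i\R\cup\{1,3\}$, Hankel's integrals \cite[Section 6.12]{Wat44} give $J_s(4\pi x)=\sum_\eta e(2\eta x)w_{s,\eta}(x)$ with $(x\partial_x)^nw_{s,\eta}\ll e^{O(|s|)}$. Inserting this into the original definition of $H_3$ gives two terms \eqref{eq:B}.
\end{proof}

The transform $\TT^\pm$ carries the oscillation $e(2\eta x)$ to $e(\pm y)$, which the factor $e(\mp y)$ in $\Phi^\pm_w$ cancels.

\begin{lemma}\label{lem:hankel}
Let $Z\geq1$ and $\eta\in\{1,-1\}$, and let $W$ be smooth and supported in $[\frac14,4]$. Define $W^*$ by
\[\TT^\pm[e(2\eta x)W(x/Z)](y)=e(\pm y)\,W^*(y/Z).\]
Then, uniformly in $Z$,
\begin{equation}\label{eq:symbol}
(y\partial_y)^nW^*(y)\ll\|W\|\min\{y^{\frac12-\e},y^{-N}\}.
\end{equation}
\end{lemma}

\begin{proof}
We use \eqref{eq:kernel} and normalise $\|W\|=1$. If $y\leq Z^{-2}$, integration by parts against $e(2\eta x)$ bounds the transform and its $y\partial_y$-derivatives by $y^{1/2-\e}Z^{-N}$. If $y>Z^{-2}$ and $y/Z\notin[\frac18,8]$, the phase $2\eta x\pm3(x^2y)^{1/3}$ has derivative $\gg1+(y/Z)^{1/3}$, and we obtain the bound $(Z+y)^{-N}$. In both ranges, differentiating $e(\mp y)$ is harmless.

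If $y/Z\in[\frac18,8]$, the substitution $x=y\xi^3$ gives
\[W^*(y/Z)=\sqrt y\int e(y\Psi(\xi))\,a(\xi,y)\,d\xi,\qquad\Psi(\xi)=2\eta\xi^3\pm3\xi^2\mp1,\]
where $a$ is supported on $\xi\asymp1$ and has bounded derivatives under $\partial_\xi$ and $y\partial_y$. For $\eta=\pm1$ there is no stationary point, and every derivative is $O(y^{-N})$. For $\eta=\mp1$, we have $\Psi(\xi)=\mp(\xi-1)^2(2\xi+1)$. Then $\Psi/\Psi'$ is smooth for $\xi>0$, and $y\partial_ye(y\Psi)=(\Psi/\Psi')\,\partial_\xi e(y\Psi)$. After integration by parts, $y\partial_y$ therefore preserves the shape of the integral. The only stationary point is nondegenerate, so the integral is $O(y^{-1/2})$.
\end{proof}

In particular, by \eqref{eq:dilate} and the case $Z=1$, the Mellin transform of any $\Phi_w^\pm$ is holomorphic for $\Re z>-\frac12$ and decreases rapidly in vertical strips.

\begin{proposition}\label{prop:transform}
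Let $H$ be as in Lemma \ref{lem:test}, let $Z>0$, and let $W$ be smooth and supported in $[\frac12,2]$. Put $\Phi\coloneqq\Phi_w^\pm$ with $w(x)=H(x)W(x/Z)$. Then for $t\in\R$ and $0<\e<\frac12$,
\[\widetilde\Phi(it)\ll\|W\|\,U\Big(1+\frac{U|t|}{T}\Big)^{-2},\qquad\widetilde\Phi(-\tfrac12+\e+it)\ll\|W\|\,T.\]
\end{proposition}

\begin{proof}
Normalise $\|W\|=1$. If $Z<1$, write $w(x)=e(2x/Z)W_1(x/Z)$, where $\|W_1\|\ll UZ^4$ by Lemma \ref{lem:test} (2). By \eqref{eq:dilate} and Lemma \ref{lem:hankel} at scale $1$,
\[\Phi(y/Z^2)=e\big(\mp(Z^{-2}-1)y\big)\,W_1^*(y).\]
Two integrations by parts cost $Z^{-4}$ and give $\widetilde\Phi(z)\ll U(1+|z|)^{-2}$ on both lines.

Now let $Z\geq1$. A term \eqref{eq:B} contributes $O((1+|z|)^{-2})$ directly by Lemma \ref{lem:hankel}. For a term \eqref{eq:A}, apply \eqref{eq:dilate} with $\lambda=\lambda(v)$, and apply Lemma \ref{lem:hankel} to $W(\cdot/\lambda(v))$ and its derivatives in $v$. With the two signs below independent, the contribution to $\Phi(y)$ is
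\[TU\int e^{\pm iTv}\phi(Uv)\,e(\mp y\theta(v))\,B(y/Z,v)\,dv,\qquad\theta(v)\coloneqq1-\lambda(v)^{-2},\]
where $B(\cdot,v)$ and all of its derivatives in $v$ satisfy \eqref{eq:symbol}. Taking absolute values proves the second bound.

For the first, rescale $y$ by $|\theta(v)|$. The contribution to $\widetilde\Phi(it)$ becomes
\begin{equation}\label{eq:vintegral}
TU\int e^{\pm iTv}|\theta(v)|^{-it}a(v)\,dv,\qquad a(v)\coloneqq\phi(Uv)\int_0^\infty e(\eta'y)\,y^{it}B\Big(\frac y{Z|\theta(v)|},v\Big)\frac{dy}y,
\end{equation}
with $\eta'$ a fixed sign. Since $\theta(v)$ is $\tanh^2v$ or $-\tan^2v$, the quotient $\theta'/\theta$ is $4/\sinh2v$ or $4/\sin2v$. Thus $v\partial_v$ preserves the shape of $a(v)$. Apply the second derivative test on each dyadic range of $y$, and sum the results using the decay of $B$ at $0$ and $\infty$. This gives
\[(v\partial_v)^na(v)\ll(1+|t|)^{-1/2}.\]

Split the integral over $v$ in \eqref{eq:vintegral} smoothly into dyadic ranges $|v|\asymp V\ll1/U$. Unless $TV\asymp|t|$, integration by parts bounds such a piece by $V(1+TV+|t|)^{-4}$. These bounds sum to $O(T^{-1}(1+|t|)^{-2})$. There are $O(1)$ ranges with $TV\asymp|t|$, and none unless $|t|\ll T/U$. On them the phase has second derivative $\asymp|t|/V^2$, so each is $\ll V(1+|t|)^{-1}\ll T^{-1}$. Multiplying by $TU$ completes the proof.
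\end{proof}

\section{Bounds for the Dual Moment}

We return to arbitrary $q$. For $r,R\geq1$, we need the two classical estimates
\begin{align}
\sums_{\psi\bmod r}\int_{-R}^R|L(\tfrac12+it,\psi)|^4\,dt&\ll(rR)^{1+\e},\label{eq:L4}\\
\sums_{\psi\bmod r}\int_{-R}^R|L(\tfrac12+it,F\otimes\psi)|^2\,dt&\ll(rR)^{\frac32+\e}.\label{eq:L2}
\end{align}
The first is \cite[Theorem 10.1]{Mon71}. For the second, the approximate functional equation \cite[Theorem 5.3]{IK04} reduces matters to Dirichlet polynomials of length $(rR)^{3/2+\e}$. To these one applies the Rankin--Selberg bound and Gallagher's inequality \cite[Theorem 2]{Gal70},
\[\sum_{\psi\bmod r}\int_{-R}^R\Big|\sum_na_n\psi(n)n^{-it}\Big|^2dt\ll\sum_n(rR+n)|a_n|^2.\]

\begin{proposition}\label{prop:dual}
Suppose that $(q,6)$ divides $q/q_1$, that $Q\mid c\mid q^\infty$, and that $\nu\mid b\mid c$. The series
\[\DD^\pm(s_1,s_2)\coloneqq\sum_{m\geq1}\sum_{(\ell',q)=1}\frac{A(m,\nu)\Lambda(\pm m\ov{\ell'})}{m^{s_1}\ell'^{s_2}}\]
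continues with polynomial growth to $\Re s_1,\Re s_2\geq\frac12$, apart from at most a simple pole at $s_2=1$. The residue $\RR(s_1)$ is entire, and
\begin{equation}\label{eq:residue}
\RR(s)\ll q^{1+\e}\rho^{-1/2}(1+|s|)^2\qquad(\Re s\geq0).
\end{equation}
For $u\in i\R$ and $R\geq1$,
\begin{equation}\label{eq:mean}
\int_{-R}^R\big|\DD^\pm(\tfrac12+it,\tfrac12+u-it)\big|\,dt\ll q^\e(q_1R)^{\frac54+\e}(1+|u|).
\end{equation}
\end{proposition}

\begin{proof}
We may assume that $\Lambda$ is not identically zero. Let $\widehat\Lambda_{p,i}(\psi_p)$ be the mean of $\Lambda_p(p^im)\ov{\psi_p}(m)$ over $m\in\Z_p^\times$. Separate from $m$ its part dividing $q^\infty$, and expand each factor in \eqref{eq:mult} into multiplicative characters. This gives
\begin{align*}
\DD^\pm(s_1,s_2)&=\sum_\psi\epsilon_\psi\,L^q(s_1,F\otimes\psi)\,L^q(s_2,\ov\psi)\prod_{p\mid q}E_p(s_1,\psi),\\
E_p(s,\psi)&\coloneqq\sum_{i\geq0}A(p^i,\nu_p)\,\widehat\Lambda_{p,i}(\psi_p)\Big(\frac{\epsilon_{p,\psi}}{p^s}\Big)^i.
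\end{align*}
Here $\psi=\prod_{p\mid q}\psi_p$ is primitive, and $\epsilon_\psi,\epsilon_{p,\psi}$ have modulus $1$ and equal $1$ when $\psi$ is trivial. By Lemma \ref{lem:local}, a nontrivial $\psi_p$ occurs only for $i=0$ and $\nu_p=1$, and only with a single conductor $r_p$, which divides $q_p^2/c_p$ and hence $q_1$. So the conductor of $\psi$ divides $q_1$. The continuation follows, and only the trivial character produces a pole.

For $\Re s=\frac12$, we have
\[|E_p(s,\psi)|\leq G_p(\psi_p)\coloneqq\sum_{i\geq0}\big|A(p^i,\nu_p)\widehat\Lambda_{p,i}(\psi_p)\big|\,p^{-i/2}.\]
Lemma \ref{lem:local} and the bound for the Satake parameters give $G_p(1)\ll1$. For $p\leq3$, our hypothesis ensures that $r_p<q_p$. Lemmata \ref{lem:local} and \ref{lem:fourth} therefore bound the sum of $G_p(\psi_p)^4$ over nontrivial $\psi_p$ by $O(r_p\log r_p)$. With $G(\psi)\coloneqq\prod_pG_p(\psi_p)$, we obtain
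\[\sum_\psi G(\psi)^4\ll q_1q^\e.\]
H\"older's inequality with \eqref{eq:L2} and \eqref{eq:L4} now bounds the left side of \eqref{eq:mean}, up to $\e$-powers, by
\[(q_1R)^{\frac14}\cdot(q_1R)^{\frac34}\cdot(q_1(R+|u|))^{\frac14}.\]

It remains to treat
\[\RR(s)=\frac{\varphi(q)}q\,L(s,F)\prod_{p\mid q}\frac{E_p(s,1)}{L_p(s,F)}.\]
By Lemma \ref{lem:local}, we have $\nu_p\leq p$, and either $c_p=q_p$, or $b_p=c_p$ and $\nu_p=1$. In both cases $b_p^{1/2}\leq q_p\rho_p^{-1/2}$. Let $\Lambda_0$ be the constant of that lemma at $p$. The Hecke relation $A(p^i,p)=A(p^i,1)A(1,p)-A(p^{i-1},1)$ gives
\[\frac{E_p(s,1)}{L_p(s,F)}=\begin{cases}\Lambda_0+(\widehat\Lambda_{p,0}(1)-\Lambda_0)L_p(s,F)^{-1}&\text{if }\nu_p=1,\\\Lambda_0\,(A(1,p)-p^{-s})&\text{if }\nu_p=p.\end{cases}\]
This is entire. It equals $\Lambda_0$ if $b_p=1$, and in every case it is $O(b_p^{1/2})$ for $\Re s\geq0$. The convexity bound for $L(s,F)$ gives \eqref{eq:residue}.
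\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:moment}}

\begin{proof}[Proof of Theorem \ref{thm:moment}]
Replacing $q_1$ by its greatest common divisor with $q/(q,6)$ enlarges the family and changes the claimed bound by a bounded factor. By positivity, we may therefore assume that $(q,6)$ divides $q/q_1$. Take $(h,h^\hol)$ from Lemma \ref{lem:test}, and let
\[\mathcal M\coloneqq\int_\FF h(f)\,L^q(\tfrac12,F\otimes f\otimes\chi)\,d\mu(f).\]
For an Eisenstein series \eqref{eq:eis}, the central value is $|L^q(\frac12+it_f,F\otimes\xi)|^2$. By \eqref{eq:positive}, the whole integrand is thus nonnegative. In view of the lower bounds in Lemma \ref{lem:kuznetsov}, it suffices to prove that
\begin{equation}\label{eq:goal}
\mathcal M\ll(qT)^\e\left(TU+\frac Uq\Big(\frac{q_1T}U\Big)^{\frac54}\right).
\end{equation}

\emph{Truncation.} Fix a smooth function $V$ that is $1$ on $[0,1]$ and $0$ on $[2,\infty)$. The function $L^q(s,F\otimes f\otimes\chi)$ is entire and is polynomially bounded in $qT_f(1+|s|)$ for $\Re s\geq0$. Integrate its value at $s=(1+u)/2$ against $\widetilde V(u)Y^u$, and move the contour from $\Re u=2$ to $\Re u=-1$. We find that
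\[L^q(\tfrac12,F\otimes f\otimes\chi)=\sum_{(\ell n,q)=1}\frac{A(\ell,n)\lambda_f(n)\chi(n)}{\ell\sqrt n}\,V\Big(\frac{\ell\sqrt n}Y\Big)+O\Big(\frac{(qT_f)^{O(1)}}Y\Big).\]
Neither the root number nor the exact conductor appears here. Let $Y$ be a sufficiently large fixed power of $2qT$, so that the error contributes $O(1)$ to $\mathcal M$. Apply Lemma \ref{lem:kuznetsov}. The diagonal term is $\ll TUY^\e$.

In the off-diagonal term, write the modulus as $cc'$ with $Q\mid c\mid q^\infty$ and $(c',q)=1$. Insert a smooth dyadic partition of unity $\sum_Z\omega(x/Z)$ in the variable $x=\sqrt n/(cc')$, with $\omega$ supported in $[\frac12,2]$. By Lemma \ref{lem:test} (2) and the trivial bound for $K$, the terms with $Z<Y^{-2}$ contribute $O(U)$. The other terms have $Z\leq4Y$ and $c\leq4Y^3$, which by Rankin's trick leaves $O((qT)^\e)$ pairs $(c,Z)$. Let $\OO$ be the contribution of one pair.

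\emph{Passage to the dual moment.} Put $\Upsilon(u)\coloneqq\widetilde V(u)(Y^u-2^{-u})$. This is entire, and it is $\ll Y^{\Re u+\e}(1+|u|)^{-N}$ for $0\leq\Re u\leq2$. As $V(2\ell\sqrt n)=0$, we have
\[V\Big(\frac{\ell\sqrt n}Y\Big)=\frac1{2\pi i}\int_{(2)}\Upsilon(u)\,(c\ell'x)^{-u}\,du,\qquad\ell'\coloneqq c'\ell.\]
For each $\ell'$, apply Lemma \ref{lem:dual} to $w(x)=H(x)W_u(x/Z)$, where $W_u(x)\coloneqq x^{-u}\omega(x)$. Note that $\|W_u\|\ll(1+|u|)^{O(1)}$. Writing $\Phi_u^\pm$ for $\Phi_w^\pm$ and using Mellin inversion, we obtain
\[\OO=\frac1q\sum_{\nu\mid b\mid c}\sum_\pm\frac1{(2\pi i)^2}\int_{(2)}\int_{(1)}\frac{\Upsilon(u)}{(cZ)^u\rho^z}\,\widetilde{\Phi_u^\pm}(z)\,\DD^\pm(\tfrac12+z,\tfrac12+u-z)\,dz\,du.\]
Every sum and integral here converges absolutely. There are $O((qT)^\e)$ pairs $(b,\nu)$.

Move $z$ to $\Re z=0$, and then move $u$ to $\Re u=0$, crossing only the pole at $u=\frac12+z$. On the new lines, use the first bound of Proposition \ref{prop:transform}, and apply \eqref{eq:mean} with $R=2^jT/U$ for $j\geq0$. The double integral contributes
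\[\ll(qT)^\e\,\frac Uq\sum_{j\geq0}2^{-2j}\Big(\frac{2^jq_1T}U\Big)^{\frac54+\e}\ll(qT)^{2\e}\,\frac Uq\Big(\frac{q_1T}U\Big)^{\frac54}.\]
In the integral of the residue, move $z$ to $\Re z=-\frac12+\e$, so that $\Re u=\e$. As $\rho\geq1/c$, the bound \eqref{eq:residue} gives
\[q^{-1}\rho^{-z}\RR(\tfrac12+z)\ll(qc)^\e(1+|z|)^2.\]
By the second bound of Proposition \ref{prop:transform} and the decay of $\Upsilon$, this integral contributes $\ll T(qT)^{O(\e)}$. This proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $X\coloneqq q_1T/U$, which may be any point of $[q_1,q_1T]$. Up to the factor $(qT)^\e$, the bound in Theorem \ref{thm:moment} is
\[\frac{(qT)^2}X+qTX^{1/4}.\]
Taking $X$ as close as possible to $(qT)^{4/5}$ makes this $O(\BB(T))$. Parts (2) and (3) follow on choosing $T=T_f$ and discarding every term except that of $f\otimes\ov\chi$.

For part (1), fix $t_0\in\R$ and put $T\coloneqq2|t_0|+1$, $\Delta\coloneqq\frac14(qT)^{-\e}$, and $\mathcal L(t)\coloneqq L(\frac12+it,F\otimes\chi)$. Let $I$ be $[t_0+\Delta,t_0+2\Delta]$ if $t_0\geq0$ and $[t_0-2\Delta,t_0-\Delta]$ otherwise. On $I$ we have $T\leq2|t|+1\leq T+1$ and $|t|\geq\Delta$. Hence $L(1+2it,\chi^2)\ll(qT)^{2\e}$ there, even if $\chi$ is real, and
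\[\int_I|\mathcal L(t)|^2\,dt\ll(qT)^{5\e}\BB(T).\]
The convexity bound and Cauchy's formula give $\mathcal L^{(n)}(t)\ll(qT)^2$ for $|t-t_0|\leq1$. For fixed $n>2/\e$, the Taylor polynomial $P$ of $\mathcal L$ at $t_0$ of degree less than $n$ therefore satisfies $\mathcal L=P+O(1)$ on $I$. All norms on polynomials of bounded degree are equivalent, so after rescaling,
\[|\mathcal L(t_0)|^2=|P(t_0)|^2\ll\frac1\Delta\int_I|P(t)|^2\,dt\ll(qT)^{6\e}\BB(T).\qedhere\]
\end{proof}

\end{document}
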